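# Extension algebras without pointwise purity, and Borel orbits on spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected linear algebraic group act on a complex variety with finitely many orbits, and let $A$ be the Ext algebra of the simple equivariant perverse sheaves. Kato proved that $A$ has finite global dimension and a highest weight structure if $A$ is pure and the simple sheaves are pointwise pure. We prove finiteness of the global dimension, with a sharp bound, without pointwise purity. We remove one hypothesis from Kato's criterion for pointwise purity, which makes it necessary and sufficient. We show that both purity hypotheses, and parity vanishing, hold for the Borel orbits on every spherical variety. Two examples show that the first result is a strict improvement and that purity cannot be dropped altogether.

## 1. Introduction

Let $G$ be a connected complex linear algebraic group acting on a variety $X$ with finitely many orbits $j_O:O\to X$. Coefficients are in $k=\overline{\mathbb Q}_\ell\cong\mathbb C$. Let $L=\bigoplus_\lambda \mathrm{IC}_\lambda$ be the sum of the simple $G$-equivariant perverse sheaves, and put
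$$A=\mathrm{Ext}^\bullet_{D^b_G(X)}(L,L).$$
Allowing multiplicities in $L$, as Kato does, gives a Morita equivalent algebra. As in [Ka], weights are Frobenius weights after reduction modulo a large prime, and $L$ has weight $0$. Consider three conditions.

- **(P1)** $A$ is pure: $A^i$ has weight $i$.
- **(P2)** Every $\mathrm{IC}_\lambda$ is pointwise pure.
- **(D)** For every orbit $O=Gx$, the spectral sequence $H^\bullet(BG_x^\circ)\otimes H^\bullet((j_O^!L)_x)\Rightarrow H^\bullet_{G_x^\circ}((j_O^!L)_x)$ degenerates at $E_2$.

The first two are Kato's $(\clubsuit)_1$ and $(\clubsuit)_2$. Condition (D) holds whenever the stalks of each $\mathrm{IC}_\lambda$ satisfy parity vanishing.

### Previous results

Under (P1) and (P2), Kato proved that $A$ has finite global dimension [Ka, Theorem 3.5]. He also proved a *structure theorem*: projectives are filtered by dual standard modules, these are filtered by standard modules, and Ext-orthogonality and Brauer–Humphreys reciprocity hold [Ka, 1.8, 3.9, 3.12, 4.1]. He deduced (P2) from (P1), (D) and a further condition on the kernels of the maps $H^\bullet(BG)\to H_G^\bullet(O)$ [Ka, Theorem 1.6]. That further condition already fails for the Borel orbits on a flag variety.

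Kleshchev [Kl] axiomatized the structure theorem and bounded the global dimension of the resulting class of algebras. McNamara [Mc] proved a version over arbitrary fields, assuming connected stabilizers and a suitable resolution whose fibres have no odd homology. Thus both geometric theorems need a condition on all stalks.

For Borel orbits on spherical varieties, purity and parity of stalks are known in special families. These include symmetric varieties [LV, MS], wonderful group compactifications [Sp] and the mirabolic case [Tr]; see [CY] for loop spaces of symmetric varieties. For arbitrary spherical varieties they are known for $G$-orbit closures [BJ1, Vi]. The geometric proofs use attractive slices, which do not exist in general [BJ2, Vi]. The Soergel–Lunts formality conjecture has likewise been proved for particular families [Lu, Gu, Sc, SVW, Jo].

### New results

**Theorem 1.** *Assume only* (P1). *Then*
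$$\operatorname{gl.dim}A\ \le\ \max_{x\in X}\,\bigl(2\dim Gx+\operatorname{rk}G_x\bigr)\ \le\ 2\dim X+\operatorname{rk}G .$$
*Equality occurs for every value of $\dim X$ and $\operatorname{rk}G$.*

**Theorem 2.** (P2) *holds if and only if* (P1) *and* (D) *hold. In particular,* (P1) *and parity vanishing imply* (P2), *with no condition on kernels.*

**Theorem 3.** *Let $G$ be connected reductive, with a Borel subgroup $B$ and a parabolic subgroup $P\supset B$. Let $X$ be a $G$-variety with finitely many $B$-orbits, for example any spherical variety.*

1. *Let $\mathcal L$ be a $B$-equivariant local system of weight $0$ on a $B$-orbit $O$. The $i$-th cohomology sheaf of $\mathrm{IC}(\overline O,\mathcal L)[-\dim O]$ vanishes for odd $i$ and is pointwise pure of weight $i$ for even $i$.*
2. *Conditions* (P1) *and* (P2) *hold for $P$ acting on $X$, and for every connected spherical subgroup of $G$ acting on $G/P$. So Theorem 1 and Kato's structure theorem hold unconditionally for these actions.*
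3. *For these actions the dg algebra $R\mathrm{Hom}(L,L)$ is formal. Hence the equivariant derived category is equivalent to the category of perfect dg modules over $(A,0)$.*

Part 3 proves the Soergel–Lunts conjecture for all complex spherical varieties.

**Theorem 4.** *A connected solvable group of dimension five acts with finitely many orbits on five-dimensional varieties $X_0$ and $X_1$ such that:*

1. *on $X_0$, condition* (P1) *holds, while* (P2), (D) *and parity vanishing fail;*
2. *on $X_1$, the algebra $A$ has infinite global dimension.*

So Theorem 1 covers cases outside the theorems of Kato and McNamara, and its hypothesis cannot be omitted. Kato's structure theorem implies (D) by counting graded dimensions. By Theorem 2, it therefore holds for a pure $A$ exactly when (P2) holds. We make no claims about modular coefficients.

## 2. Weights

We pass between $\mathbb C$ and $\overline{\mathbb F}_q$ as in [BBD, §6]. We take $q$ so large that each orbit has a rational base point, with Frobenius acting trivially on the component group of its stabilizer. All Ext groups are equivariant and summed over all degrees.

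Let $V$ be a graded vector space with a Frobenius action. Its part of **excess** $a$ is the sum over $i$ of the generalized eigenspaces of weight $i+a$ in $V^i$. Write $\operatorname{ex}V$ for the set of excesses that occur. For a complex on a point, use its cohomology.

Thus $V$ is pure if and only if $\operatorname{ex}V\subset\{0\}$. Excess is additive in products. The shift $[1]$ raises it by one, and $[n](n/2)$ leaves it unchanged. If $F$ is pure of weight $0$, the stalks of $F$ have excess $\le0$ and those of $j_O^!F$ have excess $\ge0$.

A *Weil complex* is an object $K$ with an isomorphism $\mathrm{Fr}^*K\cong K$. By axiom TR3, a morphism of Weil complexes extends to a triangle of Weil complexes. The resulting long exact sequences commute with Frobenius.

For a $G$-stable locally closed subset $i:Y\to X$, put $E_Y=E_Y(K,K')=\mathrm{Ext}(i^*K,i^!K')$. For $Y'$ closed and $G$-stable in $Y$, there is an exact sequence
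$$E_{Y\setminus Y'}[-1]\to E_{Y'}\to E_Y\to E_{Y\setminus Y'}\to E_{Y'}[1].\tag{1}$$
So every weight or excess in $\mathrm{Ext}(K,K')$ occurs in some $E_O(K,K')$.

For an orbit $O=Gx=G/H$, let $\mathcal E$ be the weight $0$ local system given by the regular representation of $\pi_0(H)$. It generates $D^b_G(O)$. The algebra
$$R=\mathrm{Ext}(\mathcal E,\mathcal E)\cong H^\bullet(BH^\circ)\rtimes\pi_0(H)$$
is Noetherian and pure. It has even weights and global dimension $r=\operatorname{rk}H$.

**Lemma 2.1.** *Let $M,N$ be Weil complexes on $O$.*

(a) *We have $\operatorname{ex}\mathrm{Ext}(M,N)\subset\operatorname{ex}N_x-\operatorname{ex}M_x$. If both stalks have even weights, so does $\mathrm{Ext}(M,N)$.*

(b) *Put $J=\operatorname{ex}\mathrm{Ext}(\mathcal E,N)$. Then*
$$\operatorname{ex}\mathrm{Ext}(M,N)\subset\operatorname{ex}\mathrm{Ext}(M,\mathcal E)+J+[0,r],\qquad \operatorname{ex}N_x\subset J+[0,r].$$
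*If $\mathrm{Ext}(\mathcal E,N)$ has even weights, so does $N_x$.*

*Proof.* Part (a) follows from the spectral sequence
$$\bigl(H^\bullet(BH^\circ)\otimes\mathrm{Hom}(H^\bullet M_x,H^\bullet N_x)\bigr)^{\pi_0(H)}\Rightarrow\mathrm{Ext}(M,N).$$

For (b), put $N_0=N$. Choose a finite-dimensional graded Frobenius-stable subspace $V_i$ generating the $R$-module $\mathrm{Ext}(\mathcal E,N_i)$, and form a triangle
$$N_{i+1}\to V_i\otimes\mathcal E\to N_i\to .$$
Then $\mathrm{Ext}(\mathcal E,N_{i+1})$ is the kernel of $V_i\otimes R\to\mathrm{Ext}(\mathcal E,N_i)$. Hence $\operatorname{ex}V_i\subset J$ for all $i$, and all $V_i$ have even weights if $\mathrm{Ext}(\mathcal E,N)$ does.

The module $\mathrm{Ext}(\mathcal E,N_r)$ is projective. Since $\mathcal E$ generates, $N_r$ is a summand of a sum of shifts of $\mathcal E$. So $V_r\otimes\mathcal E\to N_r$ splits once Frobenius is forgotten.

Let $\Phi$ be $\mathrm{Ext}(M,-)$ or stalk cohomology at $x$. Then $\Phi(N_r)$ is a quotient of $V_r\otimes\Phi(\mathcal E)$. Each $\Phi(N_i)$ is an extension of a subspace of $\Phi(N_{i+1})[1]$ by a quotient of $V_i\otimes\Phi(\mathcal E)$. Descending induction on $i$ proves (b). ∎

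From (1) and part (a) we obtain the following standard fact (compare [BY, Lemma 3.1.5]).

**Corollary 2.2.** *If all stalks of $K$ and $K'$ are pure, then $\mathrm{Ext}(K,\mathbb DK')$ is pure.*

**Lemma 2.3.** *Let $d=\dim O$. Then $j_{O*}\mathcal E$ is an iterated extension of shifted and twisted simple perverse sheaves that are pure of weights in $[0,d]$. The same holds for $j_{O!}\mathcal E$ with weights in $[-d,0]$.*

*Proof.* The complex $j_{O*}\mathcal E$ has weights $\ge0$. Resolve $\overline O$ so that the inclusion $j'$ of $O$ has normal crossings complement. Since $\mathcal E$ has finite monodromy, $R^bj'_*\mathcal E$ is pointwise pure of weight $2b$, and it vanishes for $b>d$. So $Rj'_*\mathcal E$ has weights $\le d$, and proper direct image preserves this bound. Now use the perverse and weight filtrations [BBD, 5.3.5, 5.4.1]. The second assertion is dual to the first. ∎

## 3. Proof of Theorem 1

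Kato converts weight filtrations into complexes of projective modules [Ka, §2]. We go the other way: we realize a truncated free resolution by a complex of sheaves, and estimate it orbit by orbit. This is related in spirit to the gluing of smooth dg categories in [LS].

The algebra $A$ is non-negatively graded and Noetherian [Ka, Lemma 1.3], and $S=A/A_+$ is a product of copies of $k$. Write $H(K)=\mathrm{Ext}(L,K)$, a finitely generated right $A$-module. Since $A$ is pure, the part of $H(K)$ of any given excess is a submodule.

**Step 1: realizing a resolution.** Put $K_0=Q_0=L$ and $\Omega_0=A_+\subset H(K_0)$.

Suppose that $\Omega_{n-1}\subset H(K_{n-1})$ is a Frobenius-stable submodule of excess $n-1$ with quotient $S$. Choose a finite-dimensional graded Frobenius-stable generating subspace $V_n\subset\Omega_{n-1}$. Complete the evaluation map to a triangle of Weil complexes
$$V_n\otimes L\to K_{n-1}\to K_n\to Q_n:=V_n\otimes L[1].$$
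It gives an exact sequence
$$0\to S\to H(K_n)\to\ker(V_n\otimes A\to\Omega_{n-1})[1]\to0 .$$
The outer terms have excess $0$ and $n$. Therefore
$$H(K_n)=S\oplus\Omega_n\qquad(n\ge1),\tag{2}$$
where $\Omega_n$ is the part of excess $n$, and the construction continues.

The free modules $P_n=H(Q_n)$ have excess $n$. By construction, the maps $Q_n\to K_{n-1}[1]\to Q_{n-1}[1]$ make $P_\bullet$ a resolution of $S$, up to grading shifts.

The same construction in the opposite category gives Weil complexes $K'_n$ with
$$\mathrm{Ext}(K'_n,L)=S\oplus\Omega'_n\qquad(n\ge1)\tag{3}$$
as left modules, where $\Omega'_n$ has excess $n$.

**Step 2: identifying Tor.** Fix $N\ge2$, and let $\Phi_m(K)$ be the excess $m$ part of $\mathrm{Ext}(K'_N,K)$. As $Q_n$ is a sum of shifts of $L$,
$$\mathrm{Ext}(K'_N,Q_n)=P_n\otimes_A\mathrm{Ext}(K'_N,L).$$
For $m<N$, equation (3) shows that $\Phi_m(Q_n)$ is $P_n\otimes_AS$ if $m=n$, and zero otherwise. Apply $\Phi$ to the triangles $K_{n-1}\to K_n\to Q_n$. Exactly as in the computation of cellular homology, the long exact sequences give
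$$\Phi_m(K_N)\cong H_m(P_\bullet\otimes_AS)=\mathrm{Tor}^A_m(S,S)\qquad(m\le N-2).\tag{4}$$

**Step 3: the estimate.** Let $O$ be an orbit of dimension $d$ whose stabilizers have rank $r$. By (2), (3) and Lemma 2.3, both
$$\mathrm{Ext}(\mathcal E,j_O^!K_N)=\mathrm{Ext}(j_{O!}\mathcal E,K_N)\quad\text{and}\quad\mathrm{Ext}(j_O^*K'_N,\mathcal E)=\mathrm{Ext}(K'_N,j_{O*}\mathcal E)$$
have excess in $[0,d]\cup[N,\infty)$. By Lemma 2.1(b),
$$\operatorname{ex}E_O(K'_N,K_N)\subset[0,2d+r]\cup[N,\infty).$$

Let $g$ be the maximum of $2d+r$ over all orbits, and take $N=g+3$. Then (1) and (4) give $\mathrm{Tor}^A_{g+1}(S,S)=0$. The minimal graded bimodule resolution of $A$ has terms $A\otimes_S\mathrm{Tor}_m^A(S,S)\otimes_SA$. Hence the graded and ungraded global dimensions are both at most $g$.

**Sharpness.** For $\mathbb G_a$ acting on $\mathbb P^1$, the algebra $A$ is the five-dimensional algebra $A'$ of the principal block of category $\mathcal O$ for $\mathfrak{sl}_2$. It has global dimension $2$. Let $\mathbb G_a^d\times\mathbb G_m^r$ act on $(\mathbb P^1)^d$, with the torus acting trivially. Then $A=A'^{\otimes d}\otimes k[t_1,\dots,t_r]$, which has global dimension $2d+r$. ∎

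## 4. Proof of Theorem 2

Assume (P2). Since $\mathbb DL\cong L$, Corollary 2.2 gives (P1). The $E_2$ page in (D) is pure, so its differentials vanish.

For the converse we show that, under (D), the largest excess in $A$ is twice the largest excess of a costalk. This doubling argument is modelled on an algebraic one of Mazorchuk and Ovsienko [MO].

For $O=Gx=G/H$, put $W_O=H^\bullet((j_O^!L)_x)$, and let $t_O\ge0$ be its largest excess, an integer. Up to a shift and twist that preserve excess, $W_O$ is dual to $H^\bullet(L_x)$.

*Claim: the set of irreducible representations of $\pi_0(H)$ occurring in $W_O$ with a given excess is closed under duality.*

For each orbit $G/H'$, normalize its closure in the function field of $G/H'^\circ$ and take an equivariant resolution. Let $f:\widetilde X\to X$ be the disjoint union of these proper maps. The pure complex $f_*k$ has a Frobenius-stable, geometrically split filtration whose quotients are shifts of the $\mathrm{IC}_\lambda$, twisted to have weight $0$. Every $\lambda$ occurs. So in each excess, $H^\bullet(L_x)$ and $H^\bullet(f^{-1}(x))$ contain the same irreducible representations.

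The weight filtration of $H^\bullet(f^{-1}(x))$ is defined over $\mathbb Q$ [De]. Its graded pieces are therefore rational representations of $\pi_0(H)$, and so are self-dual. This proves the claim.

Now assume (D), and write $E_Y=E_Y(L,L)$. The $H^\circ$-equivariant complex $(j_O^!L)_x$ is a sum of shifts of $k$. By duality, so is $L_x$. Hence the map
$$E_O\to\mathrm{Hom}_{\pi_0(H)}(H^\bullet(L_x),W_O)\cong(W_O\otimes W_O)^{\pi_0(H)}$$
is surjective. By the claim, the target has a non-zero part of excess $2t_O$. By Lemma 2.1(a), this is the largest excess in $E_O$.

Let $t=\max t_O$. Choose $O$ minimal in the closure order among the orbits with $t_O=t$, and put $\partial O=\overline O\setminus O$. We apply (1) twice.

- The space $E_{\partial O}[1]$ has excess $\le2(t-1)+1<2t$. So a non-zero class of excess $2t$ in $E_O$ lifts to $E_{\overline O}$.
- The space $E_{X\setminus\overline O}[-1]$ has excess $\le2t-1$. So that lift has non-zero image in $E_X=A$.

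Thus $2t\in\operatorname{ex}A$. If (P1) holds, then $t=0$, which is (P2). ∎

## 5. Spherical varieties

We use convolution with minimal parabolic subgroups, as in [LV, MS]. The new point is to argue downwards from the open orbit, for all pure complexes at once. The following lemma then replaces attractive slices.

**Lemma 5.1.** *Let $Y$ be a projective curve, and let $C\subset Y$ be a dense open subset that is a disjoint union of copies of $\mathbb A^1$ and $\mathbb G_m$. Let $K$ be a mixed complex on $Y$ whose cohomology sheaves on $C$ are local systems of finite monodromy. Suppose that $H^\bullet(Y,K)$ and the stalks of $K$ on $C$ have excess $\ge0$ (respectively, even weights). Then so does every stalk of $K$.*

*Proof.* A local system of finite monodromy on $\mathbb A^1$ or $\mathbb G_m$ is the sum of a constant part $V$ and a part without compactly supported cohomology. Its $H^0_c$ is zero, its $H_c^1$ is $0$ or $V$, and its $H^2_c$ is $V(-1)$. So $H_c^\bullet(C,K)$ has excess $\ge-1$ (respectively, even weights). Now use the exact sequence
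$$H^\bullet(Y,K)\to\bigoplus_{y\notin C}H^\bullet(K_y)\to H_c^\bullet(C,K)[1].\qquad∎$$

Until the proof of Theorem 3, let $X$ be a normal spherical $G$-variety. All complexes on $X$ are $B$-equivariant and mixed. Call $F$ **$*$-even** if its stalks have even weights. Call it **$!$-even** if the stalks of $j_O^!F$ have even weights for every $B$-orbit $O$. These are conditions on weights only, and Verdier duality exchanges them.

The next lemma starts the induction. The use of equivariant cohomology to obtain evenness follows [BJ1, Vi].

**Lemma 5.2.** *Suppose that $O=Bx$ is open in $Gx$. If $F$ is pure of weight $0$, then $F_x$ is pure. If $F$ is $!$-even, then $F_x$ has even weights.*

*Proof.* We use the local structure theorem in the form stated in [BJ2, §3.2]. It provides a parabolic $Q=Q_uM\supset B$, a $Q$-stable affine open set $U$ with $U\cap Gx=O$, and a closed $M$-stable subvariety $\Sigma\subset U$ such that:

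- the action map $Q_u\times\Sigma\to U$ is an isomorphism;
- $\Sigma_0=\Sigma\cap O$ is the unique closed $M$-orbit in $\Sigma$;
- there is an $M$-equivariant retraction $\Sigma\to\Sigma_0$.

We claim that for every $B$-equivariant complex $K$ on $U$, restriction is an isomorphism
$$H_B^\bullet(U,K)\cong H_B^\bullet(O,K).\tag{5}$$
We have $[U/B]=[\Sigma/(B\cap M)]$, which is proper over $[\Sigma/M]$. By proper base change, it suffices to show that $R\Gamma(\Sigma,K')=0$ for every $M$-equivariant $K'$ that vanishes on $\Sigma_0$.

Embed $\Sigma$ as a closed subvariety of an $M$-module. Let $\psi$ be the square of a Hermitian norm invariant under a maximal compact subgroup, and let $c=\min_\Sigma\psi$. By Kempf–Ness [KN], a critical point of $\psi$ on an orbit is a minimum on that orbit, and that orbit is closed. Hence $\Sigma\cap\{\psi=c\}\subset\Sigma_0$, and no orbit in $\Sigma$ contains a critical point with $\psi>c$.

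The singular support of $K'$ consists of covectors conormal to orbits. So the microlocal Morse lemma [KS, 5.4.19] gives
$$R\Gamma(\Sigma,K')=R\Gamma(\Sigma\cap\{\psi=c\},K')=0.$$
This proves (5).

Using the retraction, extend the local system $\mathcal E$ on $O$ to a $B$-equivariant local system $\widetilde{\mathcal E}$ on $U$. By (5),
$$\mathrm{Ext}_O(\mathcal E,j_O^*F)\cong\mathrm{Ext}_U(\widetilde{\mathcal E},F).$$
By (1) and Lemma 2.1(a), the right side has excess $\ge0$ if $F$ is pure, and even weights if $F$ is $!$-even. By Lemma 2.1(b), the same holds for $F_x$. Stalks of a pure complex also have excess $\le0$, so the lemma follows. ∎

**Proposition 5.3.** *Every pure complex of weight $0$ on $X$ is pointwise pure. A complex is $!$-even if and only if it is $*$-even.*

*Proof.* Let $P_s\supset B$ be a minimal parabolic. A complex $F$ induces a $P_s$-equivariant complex $\widetilde F$ on $P_s\times^BX$. Let $\theta_sF$ be its direct image under the action map to $X$. This map is proper, so $\theta_s$ preserves purity and commutes with duality up to $[2](1)$.

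The fibre over $x$ is $P_s/B\cong\mathbb P^1$, and
$$(\theta_sF)_x=R\Gamma(\mathbb P^1,\widetilde F),\qquad \widetilde F_{pB}=F_{p^{-1}x}.\tag{6}$$
The orbits of the stabilizer $(P_s)_x$ on this line correspond to the $B$-orbits in $P_sx$. There is an open one, $C$. It is $\mathbb P^1$, $\mathbb A^1$ or $\mathbb G_m$, because a line with at least three punctures has a finite automorphism group. The cohomology sheaves of $\widetilde F$ on $C$ are equivariant, so they have finite monodromy. Thus (6) shows that $\theta_s$ preserves $*$-evenness. By duality it preserves $!$-evenness.

We now prove both conclusions of Lemma 5.2 for every $x$ and all $F$, by induction on the codimension of $Bx$ in $Gx$. Codimension zero is Lemma 5.2.

In positive codimension, $\overline{Bx}$ is not $G$-stable, so some $P_s$ does not preserve it. The open $B$-orbit $Bx'$ of $P_sx$ then has larger dimension than $Bx$. The point $eB$ lies outside $C$, so $C$ is $\mathbb A^1$ or $\mathbb G_m$.

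The stalks of $\widetilde F$ on $C$ are stalks of $F$ on $Bx'$. Since $\theta_sF$ is $P_s$-equivariant,
$$R\Gamma(\mathbb P^1,\widetilde F)=(\theta_sF)_x\cong(\theta_sF)_{x'}.$$
The induction hypothesis at $x'$ applies to both $F$ and $\theta_sF$. Lemma 5.1 therefore shows that $F_x$ has excess $\ge0$ if $F$ is pure, and even weights if $F$ is $!$-even. This completes the induction.

In particular $!$-even implies $*$-even. The converse follows by duality. ∎

**Proof of Theorem 3.**

(1) The given IC complex is the direct image of the corresponding complex on the normalization of $\overline{GO}$. The normalization map is finite, so we may assume that $X$ is normal and spherical. Pointwise purity is then Proposition 5.3.

On any $B$-stable locally closed subset, $!$-evenness and $*$-evenness are also equivalent. Indeed, direct image to $X$ preserves $!$-evenness, so one implication follows from Proposition 5.3, and the other is its dual.

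Deligne's formula builds $\mathrm{IC}(\overline O,\mathcal L)[-\dim O]$ from $\mathcal L$ by open direct images and truncations. The former preserve $!$-evenness and the latter preserve $*$-evenness. So all stalks have even weights. Since the $i$-th stalk cohomology has weight $i$, it vanishes for odd $i$.

(2) A simple $P$-equivariant perverse sheaf is a simple $B$-equivariant one. So (P2) holds, and (P1) follows by Theorem 2. For a spherical subgroup $H$, pull back to $G$ to identify $H$-equivariant sheaves on $G/P$ with $P$-equivariant sheaves on $G/H$.

(3) This is the standard deduction of formality from (P1). Frobenius lifts to a dg model of $R\mathrm{Hom}(L,L)$ [PV, Theorem A.1.1]. It therefore lifts to an $A_\infty$-automorphism of a minimal model $(A,m_2,m_3,\dots)$.

The first non-zero $m_n$ with $n\ge3$ is a Hochschild cocycle of internal degree $2-n$. In characteristic zero its class is invariant under $A_\infty$-automorphisms, hence under Frobenius. The cochains of this internal degree form products of finite-dimensional spaces of weight $2-n\ne0$, so $\mathrm{Fr}-1$ is invertible on them. The class therefore vanishes, and a gauge transformation starting in arity $n-1$ removes $m_n$. Iterating proves formality. Since $L$ generates the equivariant derived category, the last assertion follows. ∎

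## 6. Two examples

The idea is to make the degenerating Legendre family of elliptic curves appear in the stalks of a variety with finitely many orbits. Fix $\varepsilon\in\{0,1\}$. We ignore shifts $[n](n/2)$, which do not change excess.

### 6.1 Construction

**The base.** On $\mathbb A^1\times\mathbb P^2$ use coordinates $a$ and $[x_0:x_1:x_2]$. Put
$$Q=x_1^2+a^\varepsilon x_0x_2,\qquad \xi=\frac{x_1}{a^\varepsilon x_0},\qquad\eta=\frac{Q}{a^{2\varepsilon+1}x_0^2}.$$
Let $\mathcal B$ be the complement of $\{ax_0=Q=0\}$. Then $\xi$, $\eta$ and $\eta-\xi$ are morphisms $\mathcal B\to\mathbb P^1$.

Let $(b,c)\in\mathbb G_a^2$ fix $a$ and $x_0$, and act by
$$x_1\mapsto x_1+ba^\varepsilon x_0,\qquad x_2\mapsto x_2-2bx_1+(ac-b^2)a^\varepsilon x_0 .$$
This translates $(\xi,\eta)$ by $(b,c)$. Let $T=\mathbb G_m$ act on $(a,x_0,x_1,x_2)$ with weights $(1,-\varepsilon,1,2)$, so that $\xi$ and $\eta$ have weight $1$.

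The orbits of $\mathbb G_a^2\rtimes T$ are the four strata of the normal crossings divisor $ax_0=0$. To see this, use the coordinates $(a,\xi,\eta)$ off the divisor. Where $a^\varepsilon x_0=0$, note that $x_1\neq0$ and that $x_2/x_1$ is translated by $-2b$. On the remaining stratum, which occurs for $\varepsilon=0$, use $(x_1/x_0,\,Q/x_0^2)\in\mathbb A^1\times\mathbb G_m$.

**A family of curves.** The group $\Gamma=\mathbb G_a^3\rtimes T$ acts on $(\mathbb P^1)^3$ by translations $(c_1,c_2,c_3)$ and scaling. It acts on $\mathcal B$ through $(b,c)=(c_1-c_2,\,c_1-c_3)$. Let
$$\mathcal C=\overline{\{y_1-y_2=\xi,\ y_1-y_3=\eta\}}\subset\mathcal B\times(\mathbb P^1)^3,$$
with projection $\pi:\mathcal C\to\mathcal B$.

Each open set $\mathcal C_i=\{y_i\ne\infty\}$ is isomorphic to $\mathcal B\times\mathbb A^1$ via $(\pi,y_i)$. The complement of their union is the section $\sigma(\mathcal B)=\mathcal B\times\{(\infty,\infty,\infty)\}$. So each fibre consists of one point of the section and at most three disjoint affine lines, each an orbit of the diagonal $\mathbb G_a$. Hence $\Gamma$ has finitely many orbits on $\mathcal C$.

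**A square root.** The Cartier divisor $\Delta=\operatorname{div}(a)+\sum_i\{y_i=\infty\}$ on $\mathcal C$ is $\Gamma$-stable. Let $1_\Delta$ be the canonical section of $\mathcal O(\Delta)$, and define
$$X=X_\varepsilon=\{(z,n,w):z\in\mathcal C,\ 0\ne n\in\mathcal O(\Delta)|_z,\ w\in\mathbb A^1,\ 1_\Delta(z)=w^2n\}.$$
Let $G=\Gamma\times\mathbb G_m$, where the second factor acts by $(n,w)\mapsto(t^{-2}n,tw)$. Each fibre of $X\to\mathcal C$ is a single $\mathbb G_m$-orbit, so $G$ has finitely many orbits on $X$. If $f$ is a local equation of $\Delta$, then $X$ is étale locally $\mathbb G_m\times\{w^2=f\}$.

Let $Z=\{a^\varepsilon x_0=0\}\subset\mathcal B$, the locus where the fibre has three lines. Its components are $Z_1=\{x_0=0\}$ and, if $\varepsilon=1$, also $Z_2=\{a=0\}$. Let $Y$ and $Y_i$ be the preimages in $X$ of $\sigma(Z)$ and $\sigma(Z_i)$. Put $u_i=1/y_i$.

### 6.2 Stalks

**Lemma 6.1.** *$L$ is pointwise pure on $X\setminus Y$.*

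*Proof.* We use the standard contraction lemma [DL, Lemma 6.5]: a pure $\mathbb G_m$-equivariant complex on a cone with positive weights has a pure stalk at the vertex. It applies to IC complexes of finite-monodromy local systems on conical strata, after replacing the action by a power.

At each point outside $Y$, the variety $X$ with its orbit stratification is étale locally the product of a smooth variety and such a cone:

- Over $\mathcal C_i$, the equation is $w^2=$ a monomial in $a$ and $x_0$.
- Along the section over $ax_0\ne0$, it is $w^2=u_1^3$.
- For $\varepsilon=0$, along the section over $a=0\neq x_0$, put $v=1/\eta$. Then $v/a$ and $u_2/u_1$ are units, and the equations are $v(u_3-u_1)=u_1u_3$ and $w^2=vu_1^2u_3$. ∎

To study $Y$ we take a slice. On the plane $x_1=1$, $x_2=0$, use the coordinates $a$ and $s=x_0$. There
$$\xi=\frac1{a^\varepsilon s},\qquad\eta=\frac1{a^{2\varepsilon+1}s^2},\qquad\tau:=\xi/\eta=a^{\varepsilon+1}s .$$
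Let $\mathcal S$ be this plane with the curve $\tau=1$ removed. It is $T$-stable and transverse to the orbits. It meets $Z_i$ in a coordinate axis $I_i$, on which $T$ acts non-trivially.

Let $W\subset\pi^{-1}(\mathcal S)$ be the open set where all $u_i$ are finite. Taking $n=1_\Delta/(au_1u_2u_3)$ embeds the double cover
$$\widehat W=\{w^2=au_1u_2u_3\}\to W$$
in $X$, and $G\times\widehat W\to X$ is smooth. Since $au_1u_2u_3$ has even weight, $\widehat W$ is stable under a subgroup $T\times\mu_2$ of $G$.

Write the direct image of $L|_{\widehat W}$ on $W$ as $L^+\oplus L^-$, according to the action of $\mu_2$. Both summands are pure. Let $K_i^\pm$ be their restrictions to $\sigma(I_i)\cong I_i$.

We have $Y_i=G\times^{G'}I_i$, where $G'$ is the semidirect product of $T\times\mu_2$ and the unipotent group $\{c_1=c_2\}$. Therefore
$$E_{Y_i}(L,L)\cong\mathrm{Ext}_T(K_i^+,\mathbb DK_i^+)\oplus\mathrm{Ext}_T(K_i^-,\mathbb DK_i^-).\tag{7}$$

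**Lemma 6.2.** *The complex $K_i^+$ has pure stalks. The complex $K_i^-$ has a Frobenius-stable, geometrically split filtration whose quotients are pure of weight $0$, with one exception. The exception comes from $\mathrm{IC}_X$ and equals $J=Rh_*k[-1]$, where $h:I_i\setminus\{0\}\to I_i$ is the inclusion.*

*Proof.* **The invariant part.** Direct image under $[X/\mathbb G_m]\to\mathcal C$ gives a pure $\Gamma$-equivariant complex on $\mathcal C$ that restricts to $L^+$. By Lemma 6.1 it is pointwise pure off $\sigma(Z)$. Its direct image under $\pi$ is pure and equivariant. That direct image is pointwise pure, because the orbits of $\mathcal B$ are normal crossings strata. Lemma 5.1, applied to the fibres over $Z$, gives the first assertion.

**Passing to the base.** The complement of $j:W\to\pi^{-1}(\mathcal S)$ consists of the three disjoint sections $y_m=0$. On $\mathcal C_m$, the divisor $\Delta$ is pulled back from the base, and $L$ is invariant under translation of $y_m$. Near $y_m=0$, the function $au_1u_2u_3$ equals an equation of $\Delta$ from the base, times a unit, times $y_m^{-1}$.

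So $L^-$ is there, étale locally, the exterior product of a pure complex on $\mathcal S$ with the rank one local system of monodromy $-1$ in $y_m$. Consequently $j_!L^-$ is pure. Moreover, on each punctured line $y_m\ne0,\infty$ in a fibre over $I_i$, it has no compactly supported cohomology. Hence
$$K_i^-\cong\Psi|_{I_i},\qquad\text{where }\Psi=\pi_*j_!L^-\text{ is pure on }\mathcal S .$$

**The constituents of $\Psi$.** The complex $\Psi$ is lisse off the axes. Its simple constituents supported on the axes restrict to pure complexes on $I_i$.

The other constituents come from the two orbits of $X$ over $ax_0\ne0$. The orbit over the section has stabilizer $\mathbb G_a\times\mu_2$. It contributes IC complexes of rank one local systems of finite order, and these also restrict to pure complexes on an axis.

The open orbit is free. It contributes the IC extension of $\mathbb V[-1]$, where $\mathbb V$ is the first cohomology of the family of elliptic curves
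$$w^2=\frac{a}{y(y-\xi)(y-\eta)}.$$
Substitute $y=\eta z$. Since $a/\eta^3=a^{6\varepsilon+4}s^6$ is a square, this is the Legendre family $w^2=z(z-\tau)(z-1)$. Its monodromy at $\tau=0$ is unipotent and non-trivial, and the invariant line $e$ has weight $0$.

**Restriction to an axis.** Let $\mathcal I$ be the IC extension of $\mathbb V$, placed in degrees $0$ and $1$. On each punctured axis it is the constant sheaf $e$. Its stalk at the origin is the cohomology in degrees $\le1$ of a small $3$-sphere, with coefficients in $\mathcal I$.

The sphere is a union of two solid tori, each with cohomology $e\otimes H^\bullet(S^1)$, glued along a $2$-torus $\mathbb T$. Mayer–Vietoris gives $H^0=e$ and
$$H^1=\ker\bigl(e\otimes H^1(\mathbb T)\to H^1(\mathbb T,\mathbb V)\bigr)=e\otimes\bigl((\varepsilon+1)\,d\log a+d\log s\bigr).$$
The last equality holds because the kernel is the image of the connecting map from $H^0(\mathbb T,\mathbb V/e)$, which is $e\otimes d\log\tau$.

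Both coefficients are non-zero. So for either axis the adjunction map $\mathcal I|_{I_i}\to Rh_*h^*(\mathcal I|_{I_i})$ is an isomorphism. Thus $\mathcal I[-1]|_{I_i}\cong J$. ∎

**Lemma 6.3.** *Each $E_{Y_i}(L,L)$ is pure.*

*Proof.* Consider the symmetric pairing $\langle K,K'\rangle=\mathrm{Ext}_T(K,\mathbb DK')$ on the axis $I_i$. The simple $T$-equivariant sheaves there are the constant sheaf $k$, the skyscraper $\delta$ at $0$, and possibly non-trivial Kummer sheaves. All are pointwise pure. By (7), Lemma 6.2 and Corollary 2.2, only pairings with $J$ need checking.

We have $\mathbb DJ=h_!k[3](1)$. Hence $\langle k,J\rangle=0$, and $J$ also pairs to zero with each non-trivial Kummer sheaf. Next,
$$\mathrm{Ext}_T(\delta,h_!k)=H^\bullet_T(\mathbb G_m)[-1]=k[-1].$$
So $\langle\delta,J\rangle=k[2](1)$ is pure. Finally, the triangle $k[-1]\to J\to\delta[-2](-1)\to$ shows that $\langle J,J\rangle=\langle\delta[-2](-1),J\rangle$, which is pure. ∎

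### 6.3 Proof of Theorem 4

Write $E_{Y'}=E_{Y'}(L,L)$. By Lemma 6.1 and Corollary 2.2, $E_{X\setminus Y}$ is pure.

**The case $\varepsilon=0$.** Here $Y=Y_1$, so (1) and Lemma 6.3 show that $A$ is pure. Along $Y$, the complex $\mathrm{IC}_X[-5]$ has non-zero stalk cohomology in degree $0$. By Lemma 6.2 it also has a class of degree $1$ and weight $0$. So (P2) and parity vanishing fail. Then (D) fails by Theorem 2.

**The case $\varepsilon=1$.** The set $O=Y_2\setminus Y_1$ is one orbit. Its stabilizer has unipotent identity component and a component group of exponent $2$. In particular $D_G^b(O)$ is semisimple.

By Lemma 6.2, the stalk of $L$ on $O$ is pure apart from one line of excess $-1$, which lies in $\mathrm{IC}_X$. So $E_O$ has excess $\le2$, and its excess $2$ part is a line.

By (1), the map $E_Y\to A$ is bijective in positive excess. By (1) and Lemma 6.3, the map $E_Y\to E_O$ is bijective in excess $\ge2$. Thus $\operatorname{ex}A\subset\{0,1,2\}$, and the excess $2$ part of $A$ is spanned by one homogeneous element
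$$\gamma\in\mathrm{Ext}^{>0}(\mathrm{IC}_X,\mathrm{IC}_X).$$
Comparing degrees and excesses gives $\gamma A_+=A_+\gamma=0$.

We claim that $\beta\alpha=0$ whenever $\alpha\in\mathrm{Ext}(L,\mathrm{IC}_\mu)$ and $\beta\in\mathrm{Ext}(\mathrm{IC}_\mu,L)$ both have excess $1$.

If $\mathrm{IC}_\mu$ has support $Y_2$, then $\mathrm{Ext}(\mathrm{IC}_\mu,L)$ is a summand of the pure space $E_{Y_2}$. So $\beta=0$.

Otherwise, lift $\alpha$ and $\beta$ to elements $\alpha',\beta'\in E_Y$ of excess $1$. Let $i$ be the inclusion of $Y$, and let $\kappa:i^!\mathrm{IC}_\mu\to i^*\mathrm{IC}_\mu$ be the canonical map. Then $\beta\alpha$ is the image of $\beta'\kappa\alpha'$. On $O$, the source of $\kappa$ lies in positive perverse degrees and the target in negative ones. Semisimplicity gives $\kappa|_O=0$. Since excess $2$ classes of $E_Y$ are detected on $O$, we get $\beta\alpha=0$. This proves the claim.

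It follows that $A_+^2$ has no part of excess $2$, so $\gamma\notin A_+^2$. The simple submodule $k\gamma$ therefore embeds in the semisimple module $A_+/A_+^2$, and so is a direct summand of $A_+$.

Let $S_X$ be the simple module attached to $\mathrm{IC}_X$. We have shown that a grading shift of $S_X$ is a direct summand of the first syzygy of $S_X$. Hence $S_X$ has infinite projective dimension. ∎

## References

- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BJ1] M. Brion, R. Joshua, *Vanishing of odd-dimensional intersection cohomology II*, Math. Ann. 321 (2001).
- [BJ2] M. Brion, R. Joshua, *Intersection cohomology of reductive varieties*, arXiv:math/0310107.
- [BY] R. Bezrukavnikov, Z. Yun, *On Koszul duality for Kac–Moody groups*, Represent. Theory 17 (2013).
- [CY] T.-H. Chen, L. Yi, *Singularities of orbit closures in loop spaces of symmetric varieties*, arXiv:2310.20006; part II, arXiv:2609.39079.
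- [De] P. Deligne, *Poids dans la cohomologie des variétés algébriques*, Proc. ICM Vancouver (1974).
- [DL] J. Denef, F. Loeser, *Weights of exponential sums, intersection cohomology, and Newton polyhedra*, Invent. Math. 106 (1991).
- [Gu] S. Guillermou, *Equivariant derived category of a complete symmetric variety*, arXiv:math/0412437.
- [Jo] R. Joshua, *Equivariant derived categories for toroidal group imbeddings*, arXiv:2003.10109.
- [Ka] S. Kato, *An algebraic study of extension algebras*, arXiv:1207.4640.
- [Kl] A. Kleshchev, *Affine highest weight categories and affine quasihereditary algebras*, Proc. London Math. Soc. 110 (2015).
- [KN] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732 (1979).
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer (1990).
- [LS] V. Lunts, O. Schnürer, *Smoothness of equivariant derived categories*, Proc. London Math. Soc. 108 (2014).
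- [Lu] V. Lunts, *Equivariant sheaves on toric varieties*, Compositio Math. 96 (1995).
- [LV] G. Lusztig, D. Vogan, *Singularities of closures of K-orbits on flag manifolds*, Invent. Math. 71 (1983).
- [Mc] P. McNamara, *Representation theory of geometric extension algebras*, arXiv:1701.07949.
- [MO] V. Mazorchuk, S. Ovsienko, *Finitistic dimension of properly stratified algebras*, Adv. Math. 186 (2004).
- [MS] J. G. M. Mars, T. A. Springer, *Hecke algebra representations related to spherical varieties*, Represent. Theory 2 (1998).
- [PV] A. Polishchuk, M. Van den Bergh, *Semiorthogonal decompositions of the categories of equivariant coherent sheaves for some reflection groups*, arXiv:1503.04160.
- [Sc] O. Schnürer, *Equivariant sheaves on flag varieties*, arXiv:0809.4785.
- [Sp] T. A. Springer, *Intersection cohomology of B×B-orbit closures in group compactifications*, J. Algebra 258 (2002).
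- [SVW] W. Soergel, R. Virk, M. Wendt, *Equivariant motives and geometric representation theory*, arXiv:1809.05480.
- [Tr] R. Travkin, *Mirabolic Robinson–Schensted–Knuth correspondence*, arXiv:0802.1651.
- [Vi] R. Virk, *Tate classes, equivariant geometry and purity*, arXiv:1507.07279.
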